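\documentclass[twoside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\rest}{\restriction}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\mathbb M}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{claim}[tw]{Claim}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\theoremstyle{remark}
\newtheorem{uwgi}[tw]{Remark}

\title{Thin Equivalence Relations with Many Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every natural number $n$ it is consistent that some $\Delta^1_2$ equivalence relation on the Cantor set has exactly $\aleph_n$ classes, while the continuum is larger than $\aleph_n$. Thus ZFC does not prove the dichotomy of Silver and Burgess at the second projective level with any $\aleph_n$ as the bound. The relations come from a large homogeneous set for a union of $\aleph_1$ constructible compact colorings, none of which contains a perfect rectangle.

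{\bf 2020 Mathematics Subject Classification:} Primary: 03E15, 03E35. Secondary: 03E05, 03E45.

{\bf Keywords and phrases:} Thin equivalence relation, homogeneous set, perfect rectangle, side conditions.
\end{abstract}

\maketitle

\section{Introduction}

An equivalence relation on a Polish space is {\em thin} if there is no perfect set of pairwise inequivalent points. By a theorem of Silver \cite{Silver}, a thin co-analytic equivalence relation has countably many classes. By a theorem of Burgess \cite{Burgess}, a thin analytic one has at most $\aleph_1$ classes. These are statements about homogeneous sets for the coloring which consists of the inequivalent pairs. For general analytic colorings they fail badly. Shelah \cite{Sh522} and Kubi\'s and Shelah \cite{KS} showed that, under Martin's Axiom with a large continuum, for each $\alpha<\omega_1$ some $\sigma$-compact coloring has a homogeneous set of size $\aleph_\alpha$ and no perfect one. So at the first projective level transitivity makes a great difference.

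One would like to know what it does at the second level. For $\boldsymbol\Sigma^1_2$ relations it does nothing: by Harrington \cite{Harrington} there can be large $\boldsymbol\Pi^1_2$ sets without perfect subsets, and the complement of such a set can be made into a single class (see also \cite{EHMT}). The case of $\boldsymbol\Pi^1_2$ relations is different. It follows from the theorem of Harrington and Shelah \cite{HS} that a thin $\Pi^1_2(a)$ equivalence relation has at most $\aleph_1$ classes, provided that there is a Cohen real over $L[a]$. This line of work was continued in \cite{Sh202}, and relations with small classes were studied in \cite{Drucker}. Without the extra hypothesis one has the bound for arbitrary $\aleph_1$-Souslin colorings from \cite{Sh522}, which is at least $\aleph_{\omega_2}$. In the introduction to \cite{Sh522}, the consistency of $\boldsymbol\Pi^1_2$ equivalence relations with many classes is named as a topic for a planned sequel. We know of no published solution.

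In this paper we show that transitivity yields no bound below $\aleph_\omega$, even for $\Delta^1_2$ relations.

\begin{tw}\label{main}
Assume $V=L$ and let $2\le m<\omega$. There is a cardinal preserving generic extension in which $2^{\aleph_0}=\aleph_m$ and, for every $n$ with $1\le n\le m$, there is a parameter-free $\Delta^1_2$ equivalence relation on the Cantor set with exactly $\aleph_n$ classes, each of them a $G_\delta$ set.
\end{tw}

For $n<m$ these relations are thin. To prove the theorem we add a $\Pi^1_2$ set $A$ whose points will be singleton classes. The inequivalence of two points of $A$ has to be witnessed by a constructible compact coloring. These colorings must be so sparse that the remaining points can be divided into $\aleph_1$ classes. For $\aleph_2$ points one could use graphs of functions as witnesses. The difficulty begins at $\aleph_3$, where any $\aleph_1$ functions leave a free pair. We use colorings without perfect rectangles instead.

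Several ideas are borrowed. Lowering the number of colors one cardinal at a time goes back to Baumgartner's thinning out \cite{Baum}; see also \cite{Zapletal, KoSh}. We combine it with Todorcevic's side conditions \cite{Todorcevic}, taken from a weak form of Koszmider's semimorass \cite{Koszmider}. Enlarging a countable forcing by generic compact sets is Jensen's method \cite{Jensen}. Our towers are related to the trees of approximations in \cite{KS} and to Kanovei's splitting systems \cite{Kanovei}. Making generic reals unique by treating different nodes differently is an idea from \cite{JS}.

Section \ref{prelim} fixes the notation and proves a lemma on countable sets of ordinals. In Section \ref{ordinals} we force a coloring of the pairs of $\omega_m$ without adding reals. Section \ref{systems} develops the families of compact sets from which our main forcing is built. In Section \ref{forcing} we add the set $A$. Theorem \ref{main} is derived in the last section.

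\section{Preliminaries}\label{prelim}

\subsection{Notation}
We fix $m\ge2$ and put $I=\omega_m$. In a forcing notion, $q\le p$ means that $q$ is stronger. A forcing is {\em $\theta$-closed} if descending sequences of length $<\theta$ have lower bounds. Let $K$ be a set of functions with domain $U$. For $h\colon S\to U$, $Z\subseteq U$ and $a\in U$ we write
$$K\circ h=\{z\circ h\colon z\in K\},\quad K\rest Z=\{z\rest Z\colon z\in K\},\quad K(a)=\{z(a)\colon z\in K\}.$$
Compact sets and continuous functions are reinterpreted in generic extensions. We refer to \cite{Jech} for standard facts on forcing and absoluteness.

\subsection{Small sets and narrow colorings}
Let $g_0=2$ and $g_{k+1}=g_k^{k+2}$. Let $T\subseteq\omega^{<\omega}$ be the tree whose nodes, listed by length and then lexicographically, are $t_0,t_1,\dots$, and in which the immediate successors of $t_k$ are $t_k{}^\frown j$ for $j<g_k^{k+1}$. Write $g(t_k)=g_k$. Note that $\sum_{l<k}g_l^{l+1}\le g_k$. Let $X$ be the space of branches of $T$, and let $[t]$ be the set of branches through $t$. For $n\le m$ let $X_n=[0^n{}^\frown1]$. For $i\in I$ put $X(i)=X_n$, where $n$ is least such that $i<\omega_n$.

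A compact set $Y\subseteq X$ is {\em small} if for every node $t$ it meets $[t']$ for at most $g(t)$ immediate successors $t'$ of $t$. A compact set $R\subseteq X^2$ is {\em narrow} if it contains no {\em perfect rectangle}, that is, no product of two nonempty perfect sets. A set $Y$ is {\em $R$-independent} if $(y,y')\notin R$ for all distinct $y,y'\in Y$.

\subsection{Copies of countable sets of ordinals}
For $1\le k<m$ and $\gamma<\omega_{k+1}$ fix an order embedding $e_\gamma$ of $\gamma$ into $\omega_k^{<\omega}$ with the lexicographic order. It is obtained by induction, cutting $\gamma$ into at most $\omega_k$ consecutive intervals of smaller order type. For a countable set of ordinals $u$, let $\bar u$ be its closure in the order topology. If $u\subseteq\omega_{k+1}$, let $u^-\subseteq\omega_k$ be the set of all terms of the sequences $e_\gamma(i)$, for $i<\gamma$ in $\bar u$.

The {\em $1$-good} functions are the identity functions on countable subsets of $\omega_1$. For countable $u\subseteq\omega_{k+1}$, a function $\sigma\colon u\to\omega_{k+1}$ is {\em $(k+1)$-good} if it extends to an order isomorphism $\bar\sigma$ of $\bar u$ onto $\overline{\sigma[u]}$ and there is a $k$-good function $\tau$ on $u^-$ such that
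$$e_{\bar\sigma(\gamma)}(\bar\sigma(i))=\tau\circ e_\gamma(i)\qquad\text{for all $i<\gamma$ in $\bar u$.}$$
{\em Good} means $m$-good. By induction, restrictions, compositions and inverses of good functions are good. Let $\cC(u)$ be the family of all relations $\{(i,j)\in u^2\colon\sigma(i)<\sigma'(j)\}$, where $\sigma,\sigma'$ are good functions on $u$.

\begin{lm}\label{good}
$\cC(u)$ is countable for every countable $u\subseteq I$. Under CH, there are at most $\aleph_1$ countable subsets of $I$ up to good bijections.
\end{lm}

\begin{proof}
We prove both statements for $k$-good functions by induction on $k$, the case $k=1$ being clear. Let $\sigma,\sigma'$ be $(k+1)$-good on $u$, with witnesses $\tau,\tau'$, and let $Y,Y'$ be the closures of their ranges. Suppose that $Y\cap Y'\ne\emptyset$ and let $\gamma=\bar\sigma(\gamma_0)=\bar\sigma'(\gamma_1)$ be its largest element. For $i<\gamma_0$ and $j<\gamma_1$, comparing $\sigma(i)$ with $\sigma'(j)$ amounts to comparing $\tau\circ e_{\gamma_0}(i)$ with $\tau'\circ e_{\gamma_1}(j)$. This is determined by $\gamma_0,\gamma_1$ and by the way the values of $\tau$ compare with those of $\tau'$, for which there are countably many possibilities. Above $\gamma$, or everywhere if $Y\cap Y'=\emptyset$, the sets $Y,Y'$ are disjoint and closed, so they alternate only finitely often. There the comparison is determined by finitely many points of $\bar u$.

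The class of $u$ is determined by the order type of $\bar u$, the position of $u$ in it, the class of $u^-$, and the positions in $u^-$ of the terms of the sequences $e_\gamma(i)$. This gives the second statement.
\end{proof}

\section{A coloring of pairs of ordinals}\label{ordinals}

By a {\em pair} we mean an ordered pair with distinct entries. Pairs $p,p'$ {\em differ in $\{z,z'\}$} if $z\ne z'$ and, for some $y$, either $p=(z,y)$ and $p'=(z',y)$, or $p=(y,z)$ and $p'=(y,z')$.

\begin{tw}\label{coloring}
Assume GCH. In some $\omega_1$-closed, cardinal preserving extension there are functions $\xi_1,\dots,\xi_m$ on the pairs from $I$ and a function $F\colon[I]^2\to[I]^{\le\aleph_0}$ such that $\xi_l(p)<\omega_l$, $\xi_m(x,y)=x$, and:
\begin{enumerate}
\item[$(*)$] if $p,p'$ differ in $\{z,z'\}$, $1\le l<m$, and $\xi_1,\dots,\xi_l$ agree on $p$ and $p'$, then $\min\{\xi_{l+1}(p),\xi_{l+1}(p')\}\in F(z,z')$.
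\end{enumerate}
\end{tw}

\begin{proof}
Let $(P_k)$ be the same statement for functions $\xi_k,\dots,\xi_m$, where the values of $F$ have size $<\aleph_k$ and $(*)$ is required for $k\le l<m$ whenever $\xi_k,\dots,\xi_l$ agree. Then $(P_m)$ holds with $F$ constantly empty. Let $1\le k<m$ and $\theta=\omega_k$. Assume that $\xi_{k+1},\dots,\xi_m,F^+$ witness $(P_{k+1})$ and that $2^\mu=\mu^+$ for all infinite $\mu\le\theta$. We force $(P_k)$ by a $\theta$-closed, cardinal preserving forcing. It leaves the arithmetic below $\theta$ unchanged, so the step can be repeated down to $k=1$.

First let $\MM$ consist of the triples $(w,\gamma,\cF)$ where $w\in[I]^{\le\theta}$, $\gamma<\theta^+$, and $\cF$ is a set of at most $\theta$ pairs $(B,\delta)$ with $B\subseteq w$ and $\delta<\gamma$. Put $(w',\gamma',\cF')\le(w,\gamma,\cF)$ if $w\subseteq w'$, $\gamma\le\gamma'$, $\cF\subseteq\cF'$, and for each $(B',\delta')\in\cF'$ with $\delta'<\gamma$ there is $(B,\delta)\in\cF$ with $\delta\le\delta'$ and $B'\cap w\subseteq B$. Taking unions shows that $\MM$ is $\theta^+$-closed. Among $\theta^{++}$ conditions, two have the same $\gamma$ and are isomorphic by a bijection $\pi\colon w\to w'$ fixing $w\cap w'$ pointwise. Their union extends both, since $\pi[B]\cap w\subseteq B$ and symmetrically. So $\MM$ is $\theta^{++}$-cc. Force with $\MM$, and let $\cF$ now denote the union of the third coordinates of the generic filter $G$.

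\begin{claim}\label{models}
For large $\chi$, each element of $H(\chi)$ belongs to some $N\prec H(\chi)$ of size $\theta$, closed under sequences of length $<\theta$, such that for $\delta=N\cap\theta^+$ we have:
\begin{enumerate}
\item[(a)] $(N\cap I,\delta)\in\cF$;
\item[(b)] if $(B,\delta')\in\cF$ and $\delta'<\delta$, then $B\cap N$ is contained in a member of $N$ of size $\le\theta$.
\end{enumerate}
\end{claim}

\begin{proof}
Before forcing with $\MM$, take $M\prec H(\chi)$ of size $\theta$, closed under sequences of length $<\theta$, containing a given condition and a given name. Build below this condition a descending $\theta$-sequence in $M$ meeting all dense open sets from $M$. Its union has the form $(M\cap I,\delta,\cF_0)$ with $\delta=M\cap\theta^+$ and $\cF_0\subseteq M$. The extension $(M\cap I,\delta+1,\cF_0\cup\{(M\cap I,\delta)\})$ forces that $M[G]$ has the same ordinals as $M$. By the definition of the order, it forces that $N=M[G]$ is as required.
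\end{proof}

Now let $\QQ$ consist of the quadruples $q=(d,c,f,\cN)$ such that $d\in[I]^{<\theta}$, $\cN\in[\cF]^{<\theta}$, $c$ sends the pairs from $d$ into $\theta$, $f\colon[d]^2\to[I]^{<\theta}$, and:
\begin{enumerate}
\item[(i)] on $d$, the functions $c,\xi_{k+1},\dots,\xi_m,f$ satisfy the implication required in $(P_k)$, with $c$ as $\xi_k$ and $f$ as $F$;
\item[(ii)] $f(z,z')\subseteq F^+(z,z')\cup\theta^+$;
\item[(iii)] if $(B,\delta)\in\cN$ and $z,z'\in B\cap d$, then $f(z,z')\subseteq F^+(z,z')\cup\delta$.
\end{enumerate}
Order $\QQ$ by coordinatewise inclusion. It is $\theta$-closed. A point can be added to $d$ by giving the new pairs distinct unused colors and letting the new values of $f$ be empty. So $\QQ$ adds witnesses for $(P_k)$.

Suppose that $c,f$ and $c',f'$, from conditions $q$ and $q'$, agree on $r=d\cap d'$. Form their union as follows. Give the pairs with one entry in $d\setminus r$ and the other in $d'\setminus r$ distinct unused colors. For $z\in d\setminus r$ and $z'\in d'\setminus r$, let $f(z,z')$ consist of the ordinals demanded by (i). Then (i) holds. By $(P_{k+1})$, each such ordinal either belongs to $F^+(z,z')$ or is at most $\xi_{k+1}(p')$ for a pair $p'$ from $d'$. Hence (ii) holds, and only (iii) can fail.

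Given $\theta^{++}$ conditions, apply the $\Delta$-system lemma to the sets $d\cup\bigcup\{B\colon(B,\delta)\in\cN\}$. By (ii) we find $q,q'$ whose domains meet the root in the same set $r$, and which agree on $r$. A set $B$ from one of them meets $d\cup d'$ only inside the domain of that condition, so the union satisfies (iii). Thus $\QQ$ is $\theta^{++}$-cc.

It remains to preserve $\theta^+$. Let $N$ be as in Claim \ref{models}, containing $\QQ$, the given functions and a condition $q_0$. Adding $(N\cap I,\delta)$ to the last coordinate of $q_0$ gives a condition $q_1$. It suffices to show that $D\cap N$ is predense below $q_1$ for each dense open $D\in N$. Let $q\le q_1$ be in $D$, and put $r=d\cap N$. By (iii) and the closure of $N$, the restrictions of $c$ and $f$ to $r$ are in $N$. Choose $Z\in N$ of size $\le\theta$ which contains $B\cap N$ for all $(B,\delta')\in\cN$ with $\delta'<\delta$. Then $Z\subseteq N$, so $d\setminus r$ misses $Z$. By elementarity there is $q'\in D\cap N$ with $r\subseteq d'$, which agrees with $q$ on $r$, and such that $d'\setminus r$ misses $Z$.

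We check (iii) for the union of $q$ and $q'$. A set $B$ from $\cN'$ is contained in $N$, so it meets $d\cup d'$ only inside $d'$. If $(B,\delta')\in\cN$ and $\delta'<\delta$, then $B$ meets $d\cup d'$ only inside $d$. Finally, if $\delta'\ge\delta$, then all members of the values of $f$ which do not come from $q$ or from $F^+$ are below $\delta$, because $q'\in N$. So $q$ and $q'$ are compatible.
\end{proof}

\section{Systems of compact sets}\label{systems}

In this section and the next we assume CH and fix functions as in Theorem \ref{coloring}. A {\em support} is a countable subset of $I$ closed under $\xi_2,\dots,\xi_m$ and $F$.

We need to amalgamate many copies of a support, including configurations which do not occur in $I$. Frames serve to keep the number of such operations countable.

\subsection{Frames and structures}

\begin{df}
A {\em frame} is a pair $(u,\cA)$, where $u\subseteq I$ is countable and $\cA$ is a countable family of binary relations on $u$. We require that $\cA$ contains $\cC(u)$ and all singletons, and is closed under Boolean operations, converses, and $r\mapsto\{(i,j)\colon(i,i)\in r\}$. A frame $(u',\cA')$ {\em extends} $(u,\cA)$ if $u\subseteq u'$, $u^2\in\cA'$ and $\cA=\{r\cap u^2\colon r\in\cA'\}$.
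\end{df}

Given a finite or infinite increasing sequence of frames $(u_k,\cA_k)$ and a countable set $u\supseteq\bigcup_k u_k$, the family generated by $\cC(u)$, the singletons and all $\cA_k$ makes $u$ a frame extending each $(u_k,\cA_k)$. Indeed, it is countable by Lemma \ref{good}, the operations commute with restriction, and members of $\cC(u)$ restrict to members of $\cC(u_k)$.

Fix a frame $(u,\cA)$ and identify $u$ with $u\times\{0\}$. A point $a=(i,c)$ of $u\times\omega$ has {\em label} $i$, and we put $X(a)=X(i)$. A binary relation on $u\times\omega$ is {\em measurable} if it involves finitely many columns $u\times\{c\}$ and its restriction to each pair of columns belongs to $\cA$. A set $U$ is measurable if $U^2$ is. By a {\em map} we mean an injection between measurable sets which preserves labels and has a measurable graph. There are countably many measurable relations, and their images and preimages under maps are measurable. For sets with labels in $u$, these notions do not change when the frame is extended.

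\begin{df}
A {\em structure} is a measurable set $U$ together with:
\begin{enumerate}
\item[(a)] a measurable tournament $<$ on $U$ (it need not be transitive);
\item[(b)] a set of pairs from $U$, called {\em edges}, and for each edge $p$ values $\xi_1(p)\in\omega_1$ and $\xi_2(p),\dots,\xi_m(p)\in U$, where $\xi_m(x,y)=x$;
\item[(c)] a function $F$ from $[U]^2$ to subsets of $U$, such that $(*)$ holds for edges.
\end{enumerate}
A subset of $U$ is {\em closed} if it is measurable and closed under $\xi_2,\dots,\xi_m$ and $F$. A map $h\colon S\to U$ of structures is a {\em weak embedding} if it preserves $<$, edges and their values, and $h[F(z,z')]\subseteq F(h(z),h(z'))$. It is an {\em embedding} if it is an isomorphism onto a closed subset with the induced structure.
\end{df}

Singletons and the empty set are closed. A measurable support is a structure, with the order of $I$ and with all pairs as edges.

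Suppose that $W$ is covered by finitely many structures, that an edge common to two of them has the same values in both, and that $<$ is a measurable tournament on $W$ extending their tournaments. Give $W$ the edges of these pieces. Let $F(z,z')$ consist of the points put there by one of the pieces or demanded by $(*)$. We call the result a {\em union} of the pieces. If the pieces are weakly embedded, by inclusion, in a structure whose tournament extends $<$, then so is their union. Two kinds of unions will be used most.

Let $S$ be closed in $U$ and let $h\colon S\to U'$ be a weak embedding. Move $U$ by an isomorphism so that $h$ becomes the inclusion and $U\cap U'=S$. A union of $U'$ and $U$ is then an {\em amalgam along $h$}. Its tournament on $(U'\setminus S)\times(U\setminus S)$ can be any measurable one.

Let $v$ be closed in $U$. A {\em fan of $U$ over $v$} is a union of finitely many copies $U^0,U^1,\dots$ of $U$, any two of which meet exactly in $v$. We write $a^c$ for the $c$-th copy of $a$. For a measurable $r\subseteq U^2$, the fan is {\em $r$-oriented} if $a^c<b^{c'}$ is equivalent to $(a,b)\in r$ whenever $c<c'$ and $a,b\notin v$.

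\begin{lm}\label{unions}
{\rm(a)} In an amalgam, the inclusion of $U'$ is an embedding. If $Z\supseteq S$ is closed in $U'$, then $Z\cup U$ is closed and is an amalgam of $Z$ and $U$.

{\rm(b)} In a fan, the inclusion of each copy is an embedding. If $Z_c\supseteq v$ is closed in $U^c$ for each $c$, then $\bigcup_cZ_c$ is closed and is a union of the $Z_c$. In particular, any nonempty set of copies forms a closed subfan.
\end{lm}

\begin{proof}
An instance of $(*)$ which is not inside a single piece concerns edges $p,p'$ from different pieces, and their common entry lies in $S$, respectively in $v$. In (a), the remaining entry of the edge from $U$ is outside $U'$. In (b), the two remaining entries are outside $v$ and in different copies. So nothing is added to $F$ on $U'$ or on a copy. If the remaining entries lie in the set under consideration, then each of $p,p'$ has both entries in one of its closed pieces, and so do all the values of that edge.
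\end{proof}

\subsection{Systems}
A {\em diagram} is a pair $(U,K)$, where $U$ is a structure and $K$ is a nonempty compact subset of $\prod_{a\in U}X(a)$. A diagram $(U',K')$ {\em refines} $(U,K)$ along $h\colon U\to U'$ if $K'\circ h\subseteq K$. We omit $h$ when it is clear.

Let $v$ be closed in $U$, let $r\subseteq U^2$ be measurable, $b\in U\setminus v$ and $j\ge1$. A {\em splitting of $(U,K)$ of type $(v,r,b,j)$} is a diagram $(W,K')$ such that:
\begin{enumerate}
\item[(a)] $W$ is an $r$-oriented fan of $U$ over $v$, and $(W,K')$ refines $(U,K)$ on each copy;
\item[(b)] for some node $t$, there are at least $g(t)^j$ copies, and $K'(b^c)\subseteq[t^c]$ for distinct immediate successors $t^c$ of $t$.
\end{enumerate}

\begin{df}
A {\em system} over a frame is a countable family $\cS$ of diagrams with the following properties.
\begin{enumerate}
\item[(S1)] $\cS$ contains the empty diagram and is closed under isomorphisms. If $(U,K)\in\cS$ and $Z\subseteq U$ is closed, then $(Z,K\rest Z)\in\cS$.
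\item[(S2)] If $(U,K)\in\cS$ and an open set $O$ meets $K$, then $(U,K')\in\cS$ for some $K'\subseteq K\cap O$. Each set $K(a)$ is nowhere dense in $X$.
\item[(S3)] Let $(U,K),(U',K')\in\cS$, let $S\subseteq U$ be closed, and let $h\colon S\to U'$ be a map with $K'\circ h\subseteq K\rest S$. Then $h$ is a weak embedding, and every amalgam along $h$ carries a diagram from $\cS$ refining both given diagrams.
\item[(S4)] Each member of $\cS$ has a splitting of every type in $\cS$.
\end{enumerate}
\end{df}

A system remains one over any larger frame. The union of an increasing sequence of systems, over increasing frames, is a system over any frame extending these.

A {\em state} over $\cS$ is a diagram $(W,K)$ of the following form. There is $(C,K_0)\in\cS$, called the {\em core}, such that $C$ is weakly embedded in $W$ by inclusion, and $K$ is the product of $K_0$ with a basic clopen box in the coordinates $W\setminus C$.

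\begin{lm}\label{states}
The states satisfy {\rm(S1)}, {\rm(S4)} and the first part of {\rm(S2)}. If $(U,K)\in\cS$ and $(U',K')$ is a state, then {\rm(S3)} holds with a state as the resulting diagram.
\end{lm}

\begin{proof}
If $Z$ is closed in $W$, then $Z\cap C$ is closed in $C$. This gives (S1), and (S2) is clear. For (S4), a fan of $C$ over $v\cap C$ is weakly embedded in the corresponding fan of $W$ over $v$. If $b\in C$, apply (S4) to the core and copy the box. If $b\notin C$, choose a node $t$ with $[t]\subseteq K(b)$ which has at least $g(t)^j$ immediate successors. By (S4) and (S1), the core has refinements on $r$-oriented fans with any prescribed number of copies (trivially so if $C\subseteq v$). Take $g(t)^j$ copies, and shrink the box at the points $b^c$.

In (S3), the range of $h$ lies in the core of $(U',K')$, because the sets $K(a)$ are nowhere dense. Apply (S3) to the core. The resulting amalgam is weakly embedded in the amalgam of $U'$ and $U$, and serves as the new core.
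\end{proof}

Passing to a smaller state inside an open set will be called {\em shrinking}. We note a consequence of (S4), valid for any state $(W,K)$:
\begin{enumerate}
\item[$(\dagger)$] if $v$ is closed and $b\notin v$, then some two members of $K$ agree on $v$ and differ at $b$.
\end{enumerate}

\subsection{Towers}
A {\em tower} over $\cS$ is a sequence of states $(W_n,K_n)$, $n<\omega$, in which each step is of one of two kinds. In a {\em plain step} there is one distinguished embedding $W_n\to W_{n+1}$, along which the new state refines the old one. In a {\em splitting step} the new state is a splitting of the old one, and the distinguished embeddings are those onto the copies. A {\em lift} $W_n\to W_{n'}$ is a composition of distinguished embeddings. If $a\ne b$, then $\ell(a)\ne\ell'(b)$ for any lifts $\ell,\ell'$ to the same level.

Fix a countable dense set $\Lambda\subseteq X$ which meets $K(a)$ for all $(U,K)\in\cS$ and $a\in U$. A tower is {\em complete} if the following hold for every $n$.
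\begin{enumerate}
\item[(T1)] For $a\in W_n$, $x\in\Lambda$ and $j<\omega$ there is $n'$ such that, for every lift $\ell\colon W_n\to W_{n'}$, the set $K_{n'}(\ell(a))$ omits $x$ and lies in some $[t]$ with $t$ of length $j$.
\item[(T2)] For distinct $a,b\in W_n$ there is $n'$ such that $K_{n'}(\ell(a))\cap K_{n'}(\ell'(b))=\emptyset$ for all lifts $\ell,\ell'\colon W_n\to W_{n'}$.
\item[(T3)] For every type $(v,r,b,j)$ in $W_n$ there is a lift $\ell\colon W_n\to W_{n'}$ such that the step from level $n'$ is a splitting of type $(\ell[v],\ell[r],\ell(b),j)$.
\item[(T4)] Let $(U,K)\in\cS$, let $S\subseteq U$ be closed, let $h\colon S\to W_n$ be a map, and fix a measurable orientation of the pairs in $(W_n\setminus h[S])\times(U\setminus S)$. Then there is a lift $\ell\colon W_n\to W_{n'}$ for which one of the following holds. Either $K_{n'}\circ\ell h$ is disjoint from $K\rest S$. Or $\ell h$ is a weak embedding, and the step from level $n'$ is a plain step to a state refining $(U,K)$ on an amalgam along $\ell h$ which respects the orientation.
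\end{enumerate}
Each level gives countably many requirements. Those in (T1) and (T2) are met by finitely many shrinkings, using $(\dagger)$ with $v=\emptyset$ and $v$ a singleton. Those in (T3) and (T4) are met by Lemma \ref{states}. So, by bookkeeping, every state is the beginning of a complete tower. We are free to insert further plain steps, and to choose any splitting of the required type in (T3).

In a complete tower, a {\em branch} from level $n$ is a choice of one distinguished embedding at each later step. By (T1) and compactness, it determines a unique point in the intersection of the sets $K_{n'}\circ\ell$, where $\ell$ runs through its compositions. This point depends continuously on the branch. Let $K^*_n$ be the set of all such points. It is a nonempty compact subset of $K_n$, and for $n'\ge n$
$$K_n^*=\bigcup\{K^*_{n'}\circ\ell\colon\ \ell\text{ is a lift }W_n\to W_{n'}\}.$$
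The sets $K_n^*(a)$, $a\in W_n$, are pairwise disjoint by (T2), and miss $\Lambda$ by (T1).

\begin{prop}\label{sealing}
For a complete tower over $\cS$, let $\cS^*$ consist of $\cS$ and all isomorphic copies of the diagrams $(Z,K_n^*\rest Z)$, where $Z$ is closed in $W_n$. Then $\cS^*$ is a system.
\end{prop}

\begin{proof}
Call the added diagrams {\em new}. Countability and (S1) are clear. (S2) follows from the continuity of the dependence on branches and from the density of $\Lambda$. (S4) follows from (T3) and Lemma \ref{unions}(b). We check (S3), where we may assume that one of the diagrams is new.

Suppose that $(U,K)\in\cS$ and that $(U',K')$ is new, with $U'\subseteq W_n$. Apply (T4). Its first alternative is impossible, since $K^*_{n'}\circ\ell h\subseteq K'\circ h\subseteq K\rest S$. So $h$ is a weak embedding. By Lemma \ref{unions}(a), the desired amalgam is the closed subset $\ell[U']\cup U$ of $W_{n'+1}$, and the restriction of $K^*_{n'+1}$ to it refines both diagrams.

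Suppose that $(U,K)$ is new and $(U',K')\in\cS$. For $a\in S$, the set $K'(h(a))$ would meet $\Lambda$ and be contained in $K(a)$, which misses $\Lambda$. So $S=\emptyset$, and the previous case applies with the roles exchanged.

Suppose that both are new, with $U\subseteq W_n$. Replacing $U'$ by one of its lifts only makes $K'$ smaller, so assume that $U'\subseteq W_{n'}$ with $n'\ge n$. Take $z\in K^*_{n'}$. Then $z\circ h=z'\circ\ell\rest S$ for some $z'\in K^*_{n'}$ and some lift $\ell\colon W_n\to W_{n'}$. Distinct points of $W_{n'}$ have disjoint sets of values, so $h=\ell\rest S$. Thus $h$ is an embedding, and after replacing $U$ by $\ell[U]$ we have closed sets $U,U'\supseteq S$ in $W_{n'}$. If $S=W_{n'}$ there is nothing to prove. Otherwise apply (T3) with $v=S$ and with the orientation of the desired amalgam. In the resulting fan, the lift of $U'$ in one copy and the lift of $U$ in the next form that amalgam, by Lemma \ref{unions}(b).
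\end{proof}

\begin{wn}\label{extend}
For every state $(W,K)$ over $\cS$ there is a system $\cS^*\supseteq\cS$ over the same frame which contains $(W,K^*)$ for some $K^*\subseteq K$.
\end{wn}

\section{Adding a homogeneous set}\label{forcing}

Let $\PP$ consist of the triples $(\cS,w,K)$, where $\cS$ is a system together with its frame, $w$ is a measurable support, and $(w,K)\in\cS$. Put $(\cS',w',K')\le(\cS,w,K)$ if the frame of $\cS'$ extends that of $\cS$, $\cS\subseteq\cS'$, $w\subseteq w'$ and $K'\rest w\subseteq K$.

By Corollary \ref{extend}, every $i\in I$ can be put into $w$. By (S2), a generic filter therefore determines points $a_i\in X(i)$, and $(\cS,w,K)$ forces that $\bar a\rest w\in K$, where $\bar a=\langle a_i\colon i\in I\rangle$. The $a_i$ are distinct by $(\dagger)$. Let $A=\{a_i\colon i\in I\}$.

\begin{tw}\label{three}
$\PP$ preserves cardinals and forces that $2^{\aleph_0}=\aleph_m$ and:
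\begin{enumerate}
\item[(a)] every pair from $A$ belongs to a narrow set from the ground model;
\item[(b)] if $\langle R_k\colon k<\omega\rangle$ is a ground model sequence of narrow sets, then every point of $X$ belongs to a ground model compact set which is $R_k$-independent for all $k$;
\item[(c)] $X\setminus A$ is the union of the small sets from the ground model.
\end{enumerate}
\end{tw}

The proof takes the rest of this section. In a tower with $W_0=w$, the lifts $w\to W_n$ are called the {\em cells} of level $n$. If the tower is complete and starts below a condition $(\cS,w,K)$, then $(\cS^*,w,K_0^*)$ is a stronger condition.

\begin{lm}\label{cc}
$\PP$ is $\aleph_2$-cc.
\end{lm}

\begin{proof}
By CH, Lemma \ref{good} and the $\Delta$-system lemma, among $\aleph_2$ conditions there are $(\cS,w,K)$ and $(\cS',w',K')$, with frames on $u$ and $u'$, related as follows. There is a good bijection $\pi\colon u\to u'$ which fixes $v=u\cap u'$ pointwise, satisfies $X(\pi(i))=X(i)$, and carries the first condition, with its frame, onto the second. The set $v=\{i\colon\pi(i)=i\}$ is measurable, because the frame contains $\cC(u)$.

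Define $\varphi\colon(u\cup u')\times\omega\to u\times\omega$ by $\varphi(i,c)=(i,2c)$ for $i\in u$ and $\varphi(\pi(i),c)=(i,2c+1)$ for $i\in u\setminus v$. Declare a relation on $u\cup u'$ measurable if its image under $\varphi$ is measurable over the first frame. The members of $\cC(u\cup u')$ are measurable, since for a good $\sigma$ on $u\cup u'$ both $\sigma\rest u$ and $\sigma\circ\pi$ are good on $u$. We obtain a frame extending both given ones.

The injection $\varphi$ turns structures, closed sets, maps, amalgams and fans over the new frame into objects of the same kind over the first frame. Hence the diagrams whose images belong to $\cS$ form a system $\cS^+$. It contains $\cS$ and $\cS'$, since $\cS$ is closed under isomorphisms.

The set $w\cap w'=w\cap v$ is closed in $w$ and $w'$, and $K,K'$ have the same restriction to it. By (S3), $\cS^+$ contains a diagram refining $(w,K)$ and $(w',K')$ on their amalgam, ordered as in $I$. Let $w''\supseteq u\cup u'$ be a support, and extend the frame to $w''$. The amalgam is weakly embedded in $w''$, so the diagram is the core of a state on $w''$. Corollary \ref{extend} gives a common extension.
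\end{proof}

\begin{lm}\label{reading}
$\PP$ is proper. If $p$ forces $\dot x\in X$, then there are $q=(\cS,w,K)\le p$ and a continuous $f\colon K\to X$ such that $q$ forces $\dot x=f(\bar a\rest w)$.
\end{lm}

\begin{proof}
Let $N\prec H(\chi)$ be countable and contain all relevant objects, and let $u=N\cap I$. Starting with the system of $p$, build an increasing sequence of systems $\cS_k\in N$, with frames $(u_k,\cA_k)$ on supports $u_k$ whose union is $u$. Let $\cS=\bigcup_k\cS_k$, over a frame on $u$ extending all these. By bookkeeping and Corollary \ref{extend} we arrange:
\begin{enumerate}
\item[(i)] if a state $(W,K)$ over some $\cS_k$ belongs to $N$, then $(W,K')\in\cS$ for some $K'\subseteq K$;
\item[(ii)] if $w$ is a support, $(w,K)\in\cS$, and $D\in N$ is dense, then there is $(\cS',w',L)\in D\cap N$ with $\cS'\subseteq\cS$, $w'\supseteq w$ and $L\rest w\subseteq K$.
\end{enumerate}
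In (ii), the frame on $u$ extends the frame of $\cS'$ as well.

\begin{claim}\label{dense}
Let $(W,K)$ be a state over $\cS$, let $\eta\colon u\to W$ be an embedding, and let $D\in N$ be dense. There are a state $(W,K')$ with $K'\subseteq K$ and a condition $(\cS',w',L)\in D\cap N$ with $\cS'\subseteq\cS$, such that $(K'\circ\eta)\rest w'\subseteq L$.
\end{claim}

\begin{proof}
Let $C$ be the core, and let $E$ be the finite set of points restricted by the box. Choose $k$ such that the core belongs to $\cS_k$ and the labels of $E$ lie in $u_k$. Let $C_1\subseteq W$ be the union of $C$, $\eta[u_k]$ and the points of $E$, with the tournament of $W$. Its universe, its tournament and the map $\eta\rest u_k$ are described by finitely many members of $\cA_k$, so $C_1\in N$. Thus $(C_1,K\rest C_1)$ is a state over $\cS_k$ which belongs to $N$. By (i), there is $(C_1,K_1)\in\cS$ refining it.

The map $\eta\rest u_k$ is an embedding into $W$, and therefore also into $C_1$. So $(u_k,K_1\circ(\eta\rest u_k))\in\cS$, and we apply (ii) to this diagram to get $(\cS',w',L)$. All labels of $C_1$ lie in $u_k$, so $C_1\cap\eta[w']=\eta[u_k]$. By (S3), the amalgam of $\eta[w']$ and $C_1$, with the tournament of $W$, carries a diagram from $\cS$ refining both $L$ and $K_1$. It is weakly embedded in $W$. Take it as the new core, with the trivial box.
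\end{proof}

Build a complete tower over $\cS$, starting with the state on $u$ whose core is the diagram of $p$. Insert plain steps so that for each dense $D\in N$ there is a level at which the conclusion of Claim \ref{dense} holds for every cell. Let $q=(\cS^*,u,K_0^*)$. At each level $n$ the sets $K_n^*\circ\eta$, for distinct cells $\eta$, partition $K_0^*$ into finitely many compact pieces. By (S2), the conditions $(\cS^*,u,K_n^*\circ\eta)$ are predense below $q$. For a suitable $n$, each of them extends a member of $D\cap N$. So $q$ is $N$-generic. Likewise, for each $j$ there is a level at which all these conditions decide $\dot x\rest j$. These decisions define $f$.
\end{proof}

It follows that cardinals are preserved. Under CH there are only $\aleph_m$ pairs $(w,f)$ as above, so $\PP$ forces $2^{\aleph_0}=\aleph_m$.

\begin{proof}[Proof of Theorem \ref{three}(a)]
Let $i\ne j$ belong to the support $w$ of a condition, and build any complete tower starting with its diagram. It suffices to show that $R=\{(z(i),z(j))\colon z\in K_0^*\}$ is narrow. Suppose that it contains a perfect rectangle $P\times Q$.

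For $x\in P\cup Q$, let $x_n$ be the unique point of $W_n$ with $x\in K^*_n(x_n)$. The function $x\mapsto x_n$ is locally constant with finite range on $P$ and on $Q$, and the diameters of its fibers tend to $0$. For $(x,y)\in P\times Q$, some branch carries $(i,j)$ to $(x_n,y_n)$ for every $n$. So $(x_n,y_n)$ is an edge, and a distinguished embedding carries it to $(x_{n+1},y_{n+1})$.

Consider a splitting step from level $n$, over $v$. If $x_n,y_n\notin v$, then $x_{n+1}$ and $y_{n+1}$ lie in the same copy. Hence one of the following holds:
\begin{enumerate}
\item[(1)] a single distinguished embedding carries $x_n$ to $x_{n+1}$ for all $x\in P\cup Q$;
\item[(2)] $x_n\in v$ for all $x\in P$;
\item[(3)] $y_n\in v$ for all $y\in Q$.
\end{enumerate}
At a plain step (1) holds.

We show by induction on $l\le m$ that, after passing to a smaller perfect rectangle, each of $\xi_1(x_n,y_n),\dots,\xi_l(x_n,y_n)$ is independent of $(x,y)$ for all large $n$. For $l=m$ this is a contradiction, as $\xi_m(x_n,y_n)=x_n$. For $l=1$ it holds because embeddings preserve $\xi_1$.

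Assume it for $l<m$, and write $\xi=\xi_{l+1}$. Take a large $n_0$ at which $P$ and $Q$ have at least three fibers each, and consider the values of $\xi$ on a $3\times3$ array of the corresponding edges. In each row and in each column, at most one entry is strictly above both others. So some entry has this property in neither its row nor its column. This gives fibers $P'\ne P''$ of $P$, fibers $Q'\ne Q''$ of $Q$, and, for $n=n_0$, a point $b_n\in W_n$ such that
\begin{align*}
\xi(x_n,y_n)&=b_n&&\text{on }P'\times Q',\\
\xi(x_n,y_n)&\ge b_n&&\text{on }(P''\times Q')\cup(P'\times Q'').
\end{align*}
We show that such a point exists for all $n\ge n_0$. In case (1), let $b_{n+1}$ be the image of $b_n$. In case (2), take $x\in P'$, $x'\in P''$ and $y\in Q'$. By $(*)$ for the edges $(x_n,y_n)$ and $(x'_n,y_n)$, we have $b_n\in F(x_n,x'_n)\subseteq v$. Case (3) gives $b_n\in v$ in the same way. So in these cases all the distinguished embeddings fix $b_n$. They preserve $\xi$ and $<$, so $b_{n+1}=b_n$ works. The rectangle $P'\times Q'$ completes the induction.
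\end{proof}

\begin{proof}[Proof of Theorem \ref{three}(b)]
Let $q=(\cS,w,K)$ and $f$ be as in Lemma \ref{reading}. We build a complete tower starting with $(w,K)$ such that $f[K_0^*]$ is $R_k$-independent for all $k$.

For a state $(W,L)$ refining $(w,K)$ along embeddings $\eta,\zeta\colon w\to W$, put
$$L(\eta,\zeta)=\{(f(z\circ\eta),f(z\circ\zeta))\colon z\in L\}.$$
Call $\eta,\zeta$ {\em tied} if this set lies in the diagonal. Call them {\em free} if $L'(\eta,\zeta)$ contains a perfect rectangle for every state $(W,L')$ with $L'\subseteq L$. Both properties persist when the state is refined along an embedding, since states can be restricted to closed sets. We maintain that any two cells of a level are tied or free. This is true at level $0$ and is kept by plain steps.

Suppose that we need a splitting of the current state $(W,L)$ of type $(v,r,b,j)$. Call a state a {\em doubling} if it lives on the $r$-oriented fan $W^0\cup W^1$ over $v$ and refines $(W,L)$ on both copies. Choose a doubling for which the set $Z$ of cells $\eta$ with $\eta^0,\eta^1$ tied is as large as possible. Then:
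\begin{enumerate}
\item[$(\ddagger)$] a doubling which ties the two copies of each cell in $Z$ ties the two copies of no other cell.
\end{enumerate}
Split the chosen doubling over the closed set $W^1$, using the orientation $r$ on $W^0$, the point $b^0$ and the number $j$. The result is a fan of $W$ over $v$. Restrict it to the copies of $W^0$. This is a splitting of $(W,L)$ of the required type, and we use it as the next level. For $\eta\in Z$ all copies of $\eta$ are tied, since each was tied to its copy in $W^1$.

Consider new cells $\eta^c,\zeta^{c'}$. If $c=c'$, they are tied or free because $\eta,\zeta$ were. If $\eta\in Z$ or $\zeta\in Z$, we can replace one of them by a tied copy and reduce to the case $c=c'$. So let $c\ne c'$ and $\eta,\zeta\notin Z$. We show that $\eta^c,\zeta^{c'}$ are free. Take any smaller state, and let $(W^c\cup W^{c'},L')$ be its restriction to these two copies. Call $W^c$ a {\em left} copy and $W^{c'}$ a {\em right} copy.

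We construct states on larger and larger fans of $W$ over $v$, whose copies are either left or right. Each left copy together with each right copy will refine $L'$, and all copies of each cell in $Z$ will be tied. Given such a state and one of its copies, apply (S4) over the union of the other copies, with orientation $r$, and keep two of the resulting copies by (S1). This replaces the chosen copy by two copies on the same side. The requirements persist: the cells from $Z$ in the two new copies are tied through a copy on the other side. The two new copies form a doubling, so by $(\ddagger)$ neither $\eta$ nor $\zeta$ is tied in it. We can therefore shrink the state so that, on the left side, the values of $f$ at the two new copies of $\eta$ lie in disjoint clopen sets of arbitrarily small diameter. On the right side we do this with $\zeta$.

Treating all copies in turn, we obtain two Cantor schemes, which define perfect sets $P$ and $Q$. Every point of $P\times Q$ is a limit of points of the compact set $L'(\eta^c,\zeta^{c'})$, so it belongs to that set. This proves freeness.

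If $\eta,\zeta$ are free in $(W,L)$, then $L(\eta,\zeta)\not\subseteq R_k$. So we can shrink the state until $f[L\circ\eta]\times f[L\circ\zeta]$ misses $R_k$. For each $k$, insert such steps at infinitely many levels, for all ordered pairs of free cells.

Now let $z,z'\in K_0^*$ and $f(z)\ne f(z')$. At each level there are cells $\eta,\zeta$ with $z\in K_n\circ\eta$ and $z'\in K_n\circ\zeta$. If they are tied, then $f[K_n\circ\eta]=f[K_n\circ\zeta]$. By (T1) and the uniform continuity of $f$, this is impossible for large $n$. So they are free for all large $n$, and hence $(f(z),f(z'))\notin R_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}(c)]
If $(\cS,w,K)$ is a condition and $i\in w$, then a splitting of type $(\emptyset,\emptyset,i,2)$ shows that $K(i)$ is not contained in any small set. By (S2), $a_i$ avoids all small sets from the ground model.

Conversely, let $q=(\cS,w,K)$ force that $\dot x=f(\bar a\rest w)\notin A$, where $w\ne\emptyset$. We build a complete tower starting with $(w,K)$ such that $f[K_0^*]$ is small.

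First, let $(W,L)$ be a state refining $(w,K)$ along an embedding $\eta$, and let $b\in W$. Then $f(z\circ\eta)\ne z(b)$ for some $z\in L$. If $b\notin\eta[w]$, this follows from $(\dagger)$. If $b=\eta(i)$ and it fails, then Corollary \ref{extend}, applied to $(w,L\circ\eta)$, gives an extension of $q$ forcing $\dot x=a_i$.

Along with the current state $(W,L)$ we keep a number $k$ such that:
\begin{enumerate}
\item[(1)] the number $M$ of cells is at most $g_k$;
\item[(2)] for $l<k$, the set $\bigcup_\eta f[L\circ\eta]$ meets $[t']$ for at most $g_l$ immediate successors $t'$ of $t_l$.
\end{enumerate}
We start with $k=0$. Plain steps preserve (1) and (2).

Suppose that we need a splitting of type $(v,r,b,j)$. By the observation above, we can first shrink the state so that $L(b)\subseteq[t^*]$, where $t^*$ is not among $t_0,\dots,t_{k-1}$ and $[t^*]$ misses every $f[L\circ\eta]$. Take a splitting of type $(v,r,b,j+M)$. Its node $t_{k'}$ extends $t^*$, so $k'\ge k$. Shrink it so that for each cell $\eta$ and each copy $c$ the values of $f$ at $\eta^c$ lie in $[s(\eta,c)]$, where $s(\eta,c)$ is a minimal node outside $\{t_l\colon l<k'\}$. There are at most $g_{k'}$ such nodes. Hence at least $g_{k'}^{\,j}$ copies $c$ give the same function $\eta\mapsto s(\eta,c)$. Restrict to these copies, and use the result as the next level.

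For $k\le l<k'$, the values of $f$ now pass through at most $M\le g_l$ immediate successors of $t_l$. They do not pass through $t_{k'}$. The number of cells is at most $g_{k'}\cdot g_{k'}^{k'+1}=g_{k'+1}$. So (1) and (2) hold with $k'+1$. There are infinitely many splitting steps, so $k$ tends to infinity and $f[K_0^*]$ is small.
\end{proof}

\section{An application: equivalence relations}

\begin{proof}[Proof of Theorem \ref{main}]
Over $L$, force first as in Theorem \ref{coloring} and then with $\PP$. The first step adds no reals and preserves CH. So Theorem \ref{three} holds in the final model, and the compact sets in it have constructible codes.

Let $\langle r_\alpha\colon\alpha<\omega_1\rangle$ be the canonical enumeration of the constructible reals. Fix recursive codings of compact subsets of $X$ and of $X^2$. Let $Y_\alpha$ be the compact subset of $X$ coded by $r_\alpha$. Let $S_\alpha=Y_\alpha$ if this set is small, and $S_\alpha=\emptyset$ otherwise. Let $R_\alpha$ be the compact subset of $X^2$ coded by $r_\alpha$ if it is narrow, and $R_\alpha=\emptyset$ otherwise. Smallness, independence and narrowness are $\Pi^1_1$ properties of codes, so they are absolute. Hence the initial segments of these three sequences are $\Sigma_1$-definable without parameters over $HC$, the structure of hereditarily countable sets.

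For $x\in X$, let $\rho(x)$ be the least $\alpha$ with $x\in S_\alpha$, and let $\rho(x)=\infty$ if there is none. By Theorem \ref{three}(c), $\rho(x)=\infty$ exactly when $x\in A$. If $\rho(x)<\infty$, let $\sigma(x)$ be the least $\beta$ such that $x\in Y_\beta$ and $Y_\beta$ is $R_\alpha$-independent for all $\alpha<\rho(x)$. It exists by Theorem \ref{three}(b). Define
$$x\mathrel Ey\iff x=y\ \text{ or }\ \bigl(\rho(x)=\rho(y)<\infty\ \text{ and }\ \sigma(x)=\sigma(y)\bigr).$$
This is an equivalence relation, and it is $\Sigma_1$ over $HC$. We claim that $x$ and $y$ are inequivalent if and only if $x\ne y$ and one of the following holds:
\begin{enumerate}
\item[(1)] for some $\alpha<\omega_1$, exactly one of $\rho(x),\rho(y)$ is at most $\alpha$;
\item[(2)] $\rho(x)=\rho(y)<\infty$ and $\sigma(x)\ne\sigma(y)$;
\item[(3)] for some $\alpha<\omega_1$, both $\rho(x)$ and $\rho(y)$ exceed $\alpha$, and $(x,y)\in R_\alpha$.
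\end{enumerate}
Clearly (1) and (2) imply inequivalence. If distinct equivalent points satisfied (3), they would both lie in the $R_\alpha$-independent set $Y_{\sigma(x)}$, which is impossible. Conversely, inequivalent points which satisfy neither (1) nor (2) are distinct members of $A$, and they satisfy (3) by Theorem \ref{three}(a).

Conditions (1)--(3) are $\Sigma_1$ over $HC$. A set of reals is $\Sigma_1$ over $HC$ if and only if it is $\Sigma^1_2$ (see \cite[Chapter 25]{Jech}). Thus $E$ is $\Delta^1_2$.

The points of $A$ are singleton classes. There are at most $\aleph_1$ other classes, and each is a set $S_\alpha\cap Y_\beta$ with countably many compact sets removed. So all classes are $G_\delta$. For $1\le n\le m$ we have $|A\cap X_n|=\aleph_n$. Hence the restriction of $E$ to $X_n$ has exactly $\aleph_n$ classes. Finally, $X_n$ is recursively homeomorphic to the Cantor set.
\end{proof}

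\begin{wn}
If ZFC is consistent, then for each $n\ge1$ the statement ``every thin $\boldsymbol\Pi^1_2$ equivalence relation has at most $\aleph_n$ classes'' is independent of ZFC. The same is true for $\Delta^1_2$ relations.
\end{wn}

\begin{proof}
The statement holds under CH. It fails in the model of Theorem \ref{main} for $m=n+2$.
\end{proof}

\begin{uwgi}
Our method does not reach $\aleph_\omega$. The finiteness of $m$ is used in Lemma \ref{good}, in the descending iteration of Theorem \ref{coloring}, and in the proof of Theorem \ref{three}(a). We do not know whether a thin $\boldsymbol\Pi^1_2$ equivalence relation can have $\aleph_\omega$ or more classes.
\end{uwgi}

\end{document}
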